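\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\topic}[1]{\medskip\noindent{\sl $\bullet$ #1}\par\nobreak\smallskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Compactifications of open varieties]{Compactifications of Open Varieties:\\ Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Li compactified the complement of cleanly intersecting smooth subvarieties by a normal crossing divisor with one component for each subvariety. We drop every assumption on the intersections and give a necessary and sufficient condition for this conclusion. We also show that the smooth varieties between Hu's blowup and the ambient variety are exactly the wonderful models of building sets. As a consequence we decide, for any cleanly intersecting family, when the blowup of the product of its ideals is smooth. The results hold in every characteristic.
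\end{abstract}
\maketitle

\section{Introduction and the main theorems}

We work over an algebraically closed field $k$ of any characteristic. Varieties are irreducible and separated, points are closed, and normal crossings are simple. Let $X$ be a smooth variety of dimension $n$.

A {\it collection} is a finite set $\cD$ of nonempty proper closed subvarieties of $X$, its {\it members}. A member $D$ has ideal $\cI_D$ and codimension $c_D$. Put $X^0=X\setminus\bigcup\cD$. The {\it boundary} of a variety over $X$ is the preimage of $\bigcup\cD$. Let $X_\cD$ be the closure of $X^0$ in $X\times\prod_{D\in\cD}\Bl_DX$, that is, the blowup of $\prod\cI_D$. It compactifies $X^0$ when $X$ is complete. A numbering $D_1,\dots,D_N$ of $\cD$ is {\it admissible} if $D_i\subset D_j$ implies $i\le j$.

A collection is {\it clean} if its members and all their scheme-theoretic intersections are smooth. The components of the members and of their intersections are then called {\it flats}. A clean collection is an {\it arrangement} if every flat is a member. It is a {\it building set} if, at every point, the minimal members through the point have linearly independent conormal spaces. Every arrangement is a building set.

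For an arrangement, Hu \cite[Theorems 1.1 and 3.1]{Hu} proved that $X_\cD$ is smooth, is obtained by blowing up the members from the smallest to the largest, and has normal crossing boundary with one component for each member. Li \cite[Theorems 1.2 and 1.3]{Li} extended this to building sets. We determine exactly when this conclusion holds.

For $D$ smooth, let $N_D$ be its normal bundle and $\PP(N_D)$ the bundle of normal lines. If $D\subset D'$ are smooth, a line $\ell\in\PP(N_{D,x})$ is {\it tangent} to $D'$ if it maps to zero in $N_{D',x}$.

\begin{defn}\label{screen}
Let the members of $\cD$ be smooth. A {\it screen} at $x\in X$ is a rooted forest $T$, in which each vertex $v$ carries a label $D_v\in\cD$ passing through $x$ and a line $\ell_v\in\PP(N_{D_v,x})$, such that
\begin{enumerate}
\item the roots are labelled bijectively by the minimal members through $x$;
\item the children of $v$ are labelled bijectively by the members that are minimal among those containing $D_v$ and tangent to $\ell_v$.
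\end{enumerate}
In the fibre product of the $\PP(N_{D_v})$ over $X$, let $\Phi_T$ be the closed subscheme on which the $v$-th line is tangent to $D_w$ whenever $w$ is a child of $v$. The screen is a point of $\Phi_T$. It is {\it nondegenerate} if $\Phi_T$ is smooth of the expected dimension $n-|T|$ at this point. The collection is {\it nondegenerate} if all its screens are.
\end{defn}

Screens are produced by choosing the lines freely, starting from the roots. Nondegeneracy is a Jacobian condition on the given equations of the members, written out in \S\ref{sec:main}. No blowup is needed to test it.

\begin{thm}\label{main}
Let $\cD$ be any collection of smooth subvarieties of $X$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\cD$ is nondegenerate.
\item[(b)] For every admissible numbering, the successive blowups along the proper transforms of $D_1,\dots,D_N$ have smooth centers. The resulting variety over $X$ is independent of the numbering, and its boundary is a normal crossing divisor.
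\item[(c)] $X_\cD$ is smooth, and its boundary is a normal crossing divisor with exactly $|\cD|$ components.
\end{enumerate}
When these hold, the variety in {\rm(b)} is $X_\cD$, and its points over $x$ correspond bijectively to the screens at $x$. For each member $D$, the screens having $D$ as a label form a boundary component $E_D$. Thus $E_{D_1}\cap\dots\cap E_{D_r}\neq\emptyset$ if and only if $D_1,\dots,D_r$ all occur in one screen.
\end{thm}

Building sets are nondegenerate (Lemma \ref{building}). Arrangements occupy the following place in the theorem.

\begin{cor}\label{chains}
A collection of smooth subvarieties is an arrangement if and only if it is nondegenerate and $E_D\cap E_{D'}=\emptyset$ for all incomparable $D,D'$.
\end{cor}

The constructions of Hu and Li grew out of those of Fulton--MacPherson \cite{FM}, De Concini--Procesi \cite{DP}, MacPherson--Procesi \cite{MP} and Ulyanov \cite{Ul}. The word ``screen'' comes from \cite{FM}, and our charts are modelled on those of \cite{FM,DP}. There are later versions for manifolds with corners \cite{AMN} and for weighted blowups \cite{GD}; these also assume clean intersections.

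\topic{Collections that are not clean.}

In $\Aff^5$, with coordinates $t,y_1,\dots,y_4$, take
$$Z=\{y=0\},\qquad G_1=\{y_1=y_2=0\},\qquad G_2=\{y_3=y_1-ty_4=0\}.$$
The intersection $G_1\cap G_2$ is a nodal curve, so no clean collection contains both $G_1$ and $G_2$. They are transversal away from $Z$. The only screen over $Z$ that is not a path has $t=0$ and $\ell_Z=(0:0:0:1)$. Writing nearby lines as $(\xi_1:\xi_2:\xi_3:1)$, its equations are $y=0$ and $\xi_1=\xi_2=\xi_3=\xi_1-t=0$. These are independent, so Theorem \ref{main} applies to $\{Z,G_1,G_2\}$.

\topic{Singular members.}

The necessity in Theorem \ref{main} comes from a factorization theorem in which the members may be singular.

\begin{thm}\label{factor}
Let $\cD$ be any collection, with an admissible numbering, and put $X_j=X_{\{D_1,\dots,D_j\}}$. Let $Y\to X$ be a proper morphism from a smooth variety which is an isomorphism over $X^0$. Assume that every $\cI_D\cO_Y$ is invertible, and that the boundary of $Y$ is a normal crossing divisor with exactly $|\cD|$ components.

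Then $Y=X_\cD$. Each $X_j$ is the blowup of $X_{j-1}$ along the proper transform of $D_j$. This center is smooth and transversal to the normal crossing divisor created by the earlier blowups.
\end{thm}

For related results on morphisms with a single exceptional divisor, see \cite[\S1]{ES}.

\topic{Smooth contractions.}

A variety $Y$ lies {\it between} $X_\cA$ and $X$ if the projection factors into proper birational morphisms $X_\cA\to Y\to X$. In the next theorem $Y$ is not assumed to be a blowup, or even projective over $X$.

\begin{thm}\label{between}
Let $\cA$ be an arrangement and let $Y$ be a smooth variety between $X_\cA$ and $X$. Let $\cB$ be the set of members $D$ with $c_D\ge2$ such that $E_D$ is not contracted in $Y$. Then $\cB$ is a building set and $Y=X_\cB$.

Hence the smooth varieties between $X_\cA$ and $X$ correspond bijectively to the building sets, possibly empty, that are contained in $\cA$ and contain no divisor.
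\end{thm}

\topic{Clean collections.}

For clean collections we can also remove the count of components from (c). A flat $S$ is {\it indecomposable} if the members containing $S$ cannot be divided into two nonempty groups whose conormal spaces span independent subspaces at a point of $S$. By cleanness, the choice of point is irrelevant. Let $\widehat\cD$ be the set of indecomposable flats; it contains $\cD$. Consider the condition
\begin{itemize}
\item[(R)] for every $S\in\widehat\cD$ and every $x\in S$, no projective line in $\PP(N_{S,x})$ meets all the subspaces $\PP(T_xD/T_xS)$ with $S\subset D\in\cD$.
\end{itemize}
It holds trivially at $S$ if $S\in\cD$, as one of these subspaces is then empty.

\begin{thm}\label{criterion}
Let $\cD$ be a clean collection.
\begin{enumerate}
\item $X_\cD$ is smooth with normal crossing boundary if and only if $\cD$ satisfies {\rm(R)}. In that case $X_\cD=X_{\widehat\cD}$, and $\widehat\cD$ is a building set.
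\item $X_\cD$ is smooth if and only if the collection of members of codimension at least two satisfies {\rm(R)}.
\end{enumerate}
\end{thm}

The sufficiency of (R) is elementary. A similar condition is used by Rydell \cite{Ry} to identify a multiview variety with a blowup. The necessity rests on Theorem \ref{between}.

The criterion is not determined by the intersection poset. For five planes in $\Aff^4$ meeting pairwise only at the origin, $X_\cD$ is smooth exactly when the five corresponding lines in $\PP^3$ have no common transversal. So it is smooth for five general lines and singular for five lines of one ruling of a quadric.

Faber and Westra \cite{FW} gave a polyhedral smoothness test for monomial blowups, and found smooth blowups of products of coordinate ideals that do not form building sets. All such products can now be described.

\begin{cor}\label{monomial}
Let $\cH$ be a family of subsets of $\{1,\dots,n\}$, each of size at least two. The blowup of $\Aff^n$ along $\prod_{I\in\cH}(x_i:i\in I)$ is smooth if and only if, whenever $I,I'\in\cH$ meet, any two elements of $I\cup I'$ lie in a set of $\cH$ contained in $I\cup I'$.
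\end{cor}

\topic{Configuration spaces.}

\begin{cor}\label{least}
Let $\cA$ be an arrangement and $\cD$ its set of maximal members. Among the smooth varieties between $X_\cA$ and $X$ with normal crossing boundary, $X_{\widehat\cD}$ is the least: every other one dominates it.

In particular, for a smooth variety $M$, the Fulton--MacPherson space $M[m]$ is the least such variety between Ulyanov's space $M\langle m\rangle$ and $M^m$.
\end{cor}

Hu \cite[\S1]{Hu} asks whether $M[m]$ is the minimal symmetric normal crossing compactification of the configuration space. The corollary gives a positive answer within this range, with no need for symmetry. Some restriction is necessary: $\PP^1[3]$ is the blowup of $\PP^3\supset\mathrm{PGL}_2$ along three skew lines on the boundary quadric, and the contraction to $\PP^3$ is symmetric.

\topic{What is not covered.}

We do not decide when $X_\cD$ is smooth with normal crossing boundary if $\cD$ is not clean and, at the same time, more than $|\cD|$ components are allowed. Infinitely near centers can then occur. For example, in $\Aff^1\times\Aff^2$ take the origin and the three curves $y=t^2v_j$, where $v_1,v_2,v_3$ are not collinear. After the origin is blown up, the curves become three noncoplanar lines through a point. By Theorem \ref{criterion}, $X_\cD$ is smooth with normal crossing boundary, and two boundary components lie over the origin.

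\medskip
Theorems \ref{main} and \ref{factor} are proved in \S\ref{sec:main}. In \S\ref{sec:building} we specialize to building sets and arrangements. Theorem \ref{between} is proved in \S\ref{sec:between}, and \S\ref{sec:criterion} deduces the remaining statements from it.

\section{Proofs of Theorems \ref{main} and \ref{factor}}\label{sec:main}

For a positive integer multiple $w$ of a divisorial valuation, $A_X(w)$ denotes its log discrepancy, extended homogeneously. For a proper birational morphism $Y\to X$ of smooth varieties, $A_X(w)=A_Y(w)+w(K_{Y/X})$. If $y_1,\dots,y_s$ are regular parameters at the generic point of the center of $w$ on $Y$, then
\begin{equation}\label{logdisc}
A_Y(w)\ge w(y_1)+\dots+w(y_s),
\end{equation}
with equality when $w$ is monomial in the $y_i$. This holds in every characteristic, because a logarithmic form of top degree has at most a simple pole along any divisor over $Y$.

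The next lemma is a valuative form of the codimension count for contact loci in \cite{ELM}.

\begin{lem}\label{tangent}
Let $Y\to X$ be a proper birational morphism of smooth varieties. Let $Y_1,\dots,Y_N$ be the components of a normal crossing divisor, with $K_{Y/X}=\sum(c_i-1)Y_i$. Suppose $Z_1,\dots,Z_r$ are closed subschemes through $x\in X$ with $\cI_{Z_i}\cO_Y=\cO_Y(-Y_i)$. Then $\bigcap_{i\le r}T_xZ_i$ has codimension at least $c_1+\dots+c_r$ in $T_xX$.
\end{lem}

\begin{proof}
Let $q$ be this codimension. Choose coordinates at $x$ such that $\cI_{Z_i}\subset(x_1,\dots,x_q)+\mathfrak m_x^2$ for all $i\le r$. Let $w$ be the monomial valuation with weight $2$ on $x_1,\dots,x_q$ and weight $1$ on the other coordinates. Then $A_X(w)=n+q$, and $\mu_i:=w(Y_i)$ is at least $2$ for $i\le r$.

Let $S$ be the center of $w$ on $Y$ and $s$ its codimension. All sums below run over the $i$ with $S\subset Y_i$, that is, with $\mu_i>0$. The equations of these $Y_i$ are part of a regular system of parameters along $S$. By \eqref{logdisc},
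\begin{align*}
n+q&\ge s+\sum(\mu_i-1)+\sum\mu_i(c_i-1)\\
&=\Big(s+\sum(c_i-1)\Big)+\sum(\mu_i-1)c_i .
\end{align*}
The expression in parentheses is $A_X(\ord_S)$. Since $S$ maps to $x$, it is at least $n$, again by \eqref{logdisc}. The last sum is at least $c_1+\dots+c_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
Write $\cI_i$, $c_i$ and $\ord_i$ for the ideal, codimension and order valuation of $D_i$. Since $Y$ dominates $\Bl_{D_i}X$, it contains a prime divisor $Y_i$ with valuation $\ord_i$. The $Y_i$ are distinct, so they are all the boundary components.

We prove by induction on $j$ that $X_j$ is smooth, and that the preimage of $D_1\cup\dots\cup D_j$ in $X_j$ is a normal crossing divisor with components $E_1,\dots,E_j$, where $E_i$ has valuation $\ord_i$. The case $j=0$ is trivial. Assume the statement for $j$, and let $h:Y\to X_j$ be the morphism given by the universal property of blowing up.

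For $l>j$, the variety $D_l$ is not contained in $D_1\cup\dots\cup D_j$. So $X_j\to X$ is an isomorphism at its generic point, and $h(Y_l)$ is its proper transform. It follows that
$$h^*E_i=Y_i\quad(i\le j),\qquad K_{Y/X_j}=\sum_{l>j}(c_l-1)Y_l.$$
For $j<N$, define an ideal $J$ on $X_j$ by
\begin{equation}\label{residual}
\cI_{j+1}\cO_{X_j}=J\cdot\cO_{X_j}\Big(-\sum_{i\le j}\ord_i(\cI_{j+1})E_i\Big).
\end{equation}
We have $\ord_{j+1}(\cI_{j+1})=1$ and $\ord_l(\cI_{j+1})=0$ for $l>j+1$. Hence $J\cO_Y=\cO_Y(-Y_{j+1})$. In particular, the scheme $V(J)$ is supported on the proper transform of $D_{j+1}$.

Let $z\in V(J)$ lie on exactly $e$ of the $E_i$. Apply Lemma \ref{tangent} to $h$, to $V(J)$ and to these $E_i$. Their tangent spaces at $z$ intersect in codimension at least $c_{j+1}+e$. But $T_zV(J)$ has codimension at most $c_{j+1}$. Therefore $V(J)$ is smooth and transversal to the intersection of these $E_i$. By \eqref{residual}, $X_{j+1}$ is the blowup of $J$, which completes the induction.

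For $j=N$ we get $K_{Y/X_N}=0$. So $h$ is \'etale, proper and birational, hence an isomorphism.
\end{proof}

From now on all members are smooth. We describe $\Phi_T$ in coordinates near $x$. For $D\ni x$, choose a column $u_D$ of $c_D$ functions generating $\cI_D$. For $D\subset D'$, choose a matrix with $u_{D'}=M_{D'D}u_D$. Its restriction to $D$ represents the surjection $N_D\to N_{D'}|_D$.

Let $T$ be a screen at $x$. We use $v$ as a subscript in place of $D_v$. For each $v$, pick a coordinate that does not vanish on $\ell_v$, and let $\xi_v$ be a column of $c_v$ variables with that entry replaced by $1$. Put
$$\sigma_w=u_w\ \text{ if $w$ is a root},\qquad \sigma_w=M_{wv}\xi_v\ \text{ if $w$ is a child of $v$}.$$
Near the screen, $\Phi_T$ is defined in $X\times\prod\Aff^{c_v-1}$ by the $\sum c_v$ equations $\sigma_v=0$. Thus {\it $T$ is nondegenerate exactly when the entries of all the $\sigma_v$ have independent differentials there.}

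Introduce one more variable $e_v$ for each vertex, and define
$$Y_T=\{\sigma_v=e_v\xi_v\ \text{for all }v\}\subset X\times\prod\Aff^{c_v-1}\times\Aff^{|T|}.$$
The screen gives a point $t\in Y_T$ at which all $e_v$ vanish. Near $t$ we have $\Phi_T=Y_T\cap\{e=0\}$. If $T$ is nondegenerate, then $Y_T$ is smooth of dimension $n$ at $t$, and the $e_v$ are part of a coordinate system. By induction from the roots,
\begin{equation}\label{monom}
u_v=m_v\xi_v\quad\text{on }Y_T,
\end{equation}
where $m_v$ is the product of the $e_w$ over $v$ and its ancestors.

\begin{lem}\label{path}
Let $T$ be a nondegenerate screen at $x$, and let $G\ni x$ be any smooth proper closed subvariety. The vertices $v$ with $D_v\subset G$, if there are any, form a path starting at a root. In particular the labels of $T$ are distinct.
\end{lem}

\begin{proof}
This set of vertices is closed under passing to parents. It cannot contain two roots, since their conormal spaces are independent and would both contain that of $G$.

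Suppose it contains two children $w,w'$ of a vertex $v$, and let $r$ be the root of their tree. The matrices $M_{Gw}M_{wv}$ and $M_{Gw'}M_{w'v}$ agree on $D_v$, hence on $D_r$. So the entries of $M_{Gw}\sigma_w-M_{Gw'}\sigma_{w'}$ lie in the ideal generated by $\sigma_r$. Since $M_{Gw}(x)\ne0$, differentiation at the screen contradicts nondegeneracy.

The last assertion follows because labels increase strictly along a path.
\end{proof}

For a member $D\ni x$ the path is nonempty. Let $v(D)$ be its last vertex. The line $\ell_{v(D)}$ is not tangent to $D$, for otherwise $D$ would contain the label of a child of $v(D)$. It therefore has an image
$$\lambda_D(T)\in\PP(N_{D,x}).$$
For a label $D=D_v$ we have $v(D)=v$ and $\lambda_D(T)=\ell_v$.

\begin{lem}\label{charts}
Let $\cD$ be nondegenerate. Then $T\mapsto(\lambda_D(T))_{D\ni x}$ is a bijection from the screens at $x$ to the fibre of $X_\cD$ over $x$. Near the point of $T$, the variety $X_\cD$ is isomorphic over $X$ to a neighborhood of $t$ in $Y_T$.

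The boundary has one component $E_D$ for each member, with valuation $\ord_D$. Its local equation is $e_v$ if $D=D_v$, and a unit if $D$ is not a label of $T$. Moreover,
\begin{equation}\label{pullback}
\cI_D\cO_{X_\cD}=\cO\Big(-\sum_{D'\subset D}E_{D'}\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $D\ni x$ and $v=v(D)$. By \eqref{monom}, $u_D=m_vM_{Dv}\xi_v$ on $Y_T$, and the column $M_{Dv}\xi_v$ does not vanish at $t$. So near $t$,
\begin{equation}\label{localideal}
\cI_D\cO_{Y_T}=\Big(\prod_{D_w\subset D}e_w\Big).
\end{equation}
We obtain a morphism $\alpha$ from a neighborhood of $t$ to $X_\cD$, which sends $t$ to $(\lambda_D(T))$.

Conversely, let $y=(\lambda_D)$ be a point of $X_\cD$ over $x$. Build a screen $T$ by always choosing $\ell_v=\lambda_{D_v}$. Near $y$ we can write $u_v=m'_v\xi'_v$, where $m'_v$ generates $\cI_{D_v}\cO$ and $\xi'_v$ is a regular column normalized like $\xi_v$. For a root put $e'_v=m'_v$. For a child $w$ of $v$ put $e'_w=m'_w/m'_v$. Then $M_{wv}\xi'_v=e'_w\xi'_w$. So $e'_w$ is an entry of $M_{wv}\xi'_v$; it is regular, and it vanishes at $y$ because $\ell_v$ is tangent to $D_w$. These functions define a morphism $\beta$ to $Y_T$ near $y$, with $\beta(y)=t$.

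Where all $e_v$ are nonzero, \eqref{monom} determines $\xi_v$ and $e_v$ from the point of $X$. Hence $\alpha$ and $\beta$ are inverse on dense open sets, and so they are inverse local isomorphisms. Since $\lambda_{D_v}(T)=\ell_v$, the two constructions also give inverse bijections on points.

By \eqref{localideal}, the boundary is locally $\{\prod e_v=0\}$. At a general point of a boundary component the screen thus has a single vertex $v$. Then $Y_T$ is a chart of $\Bl_{D_v}X$, and the component has valuation $\ord_{D_v}$. Every $\ord_D$ occurs, because $X_\cD$ dominates $\Bl_DX$. As $D$ is smooth, $\ord_{D'}(\cI_D)$ is $1$ for $D'\subset D$ and $0$ otherwise, which gives \eqref{pullback}. Comparing \eqref{pullback} with \eqref{localideal}, by induction on inclusion, gives the local equations of the $E_D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{charts} gives (a)$\Rightarrow$(c) and the description of points and divisors. Theorem \ref{factor} gives (c)$\Rightarrow$(b), and shows that the iterated blowup is $X_\cD$.

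(b)$\Rightarrow$(c). Let $Y$ be the iterated blowup. It is smooth, and each step contributes one boundary component. Given $D$, use an admissible numbering that begins with the members contained in $D$. Until $D$ is reached, each center is a smooth subvariety of the proper transform of $D$. That proper transform therefore stays smooth, and the pullback of $\cI_D$ is its ideal times an invertible ideal. So $\cI_D\cO_Y$ is invertible, and Theorem \ref{factor} gives $Y=X_\cD$.

(c)$\Rightarrow$(a). We use induction on $N=|\cD|$. Take an admissible numbering, and put $D=D_N$ and $\cD'=\cD\setminus\{D\}$. By Theorem \ref{factor}, $\cD'$ satisfies (c), so it is nondegenerate. Let $T$ be a screen of $\cD$ at $x$. Its vertices labelled $D$ are leaves, and deleting them leaves a screen $T'$ of $\cD'$. We may assume that some vertex $w$ is labelled $D$. Identify $X_{\cD'}$ locally with $Y_{T'}$, and let $J$ be the ideal in \eqref{residual} for $j=N-1$.

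If $w$ is a root, no other member through $x$ lies in $D$. Then $w$ is the only vertex labelled $D$, and $J$ is generated by $u_D=\sigma_w$.

Otherwise let $v$ be the parent of $w$. By the minimality in Definition \ref{screen}(2), no child of $v$ in $T'$ has its label contained in $D$. So $v$ is the last vertex of the path given by Lemma \ref{path} for $T'$ and $G=D$. Again $w$ is the only vertex labelled $D$. We have $u_D=m_v\sigma_w$ on $Y_{T'}$, and $m_v$ is a local equation of $\sum_{D'\subsetneq D}E_{D'}$. Hence $J$ is generated by $\sigma_w$ in this case too.

The proof of Theorem \ref{factor} shows that $V(J)$ is smooth of codimension $c_D$ and transversal to the boundary of $X_{\cD'}$. Therefore the $c_D$ entries of $\sigma_w$ have independent differentials on $\Phi_{T'}=Y_{T'}\cap\{e=0\}$. As $T'$ is nondegenerate, so is $T$.
\end{proof}

\section{Building sets and arrangements}\label{sec:building}

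\begin{lem}\label{building}
A clean collection is nondegenerate if and only if it is a building set. Let $\cB$ be a building set and $\pi:X_\cB\to X$ the projection. Let $B_1,\dots,B_r$ be the minimal members through $x$, and let $S$ be their intersection near $x$ (so $S=X$ if $r=0$). Then
\begin{enumerate}
\item the image of $d\pi$ at each point over $x$ contains $T_xS$;
\item $\dim\pi^{-1}(x)\le\sum_i(c_{B_i}-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
In a nondegenerate screen the roots have independent conormal spaces. So a clean nondegenerate collection is a building set.

Conversely, let $T$ be a screen of a building set at $x$, and let $v$ be a vertex with children. Let $F$ be the flat through $x$ cut out by the members that contain $D_v$ and are tangent to $\ell_v$. By cleanness, $F$ is tangent to $\ell_v$. So the children of $v$ are labelled by the minimal members containing $F$. These are the minimal members through a general point of $F$, so their codimensions add up to that of $F$. By cleanness, their conormal spaces are independent at $x$ as well.

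It follows that the matrices $M_{wv}(x)$, with $w$ running over the children of $v$, together define a surjection that kills $\ell_v$. The corresponding equations $\sigma_w$ thus have independent differentials in the variables $\xi_v$, and they involve no other $\xi$. The equations of the roots define $S$ and are independent. Hence $T$ is nondegenerate, and at the screen $\Phi_T$ is smooth over $S$ of relative dimension $\sum c_{B_i}-|T|$.

This gives (1). It also gives (2), since $|T|\ge r$ and $\Phi_T$ is locally the boundary stratum of $X_\cB$ through the point of $T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{chains}]
In an arrangement there is a least member through each point of $\bigcup\cD$. In the proof above, the flat $F$ is itself a member, so it labels the only child of $v$. Thus all screens are paths, and the ``only if'' part follows.

Conversely, distinct roots, and distinct children of one vertex, have incomparable labels. So the stated condition forces all screens to be paths. Let $x\in D\cap D'$. Let $Z$ be maximal among the members through $x$ that lie in $D\cap D'$; the root of a screen at $x$ is one such member.

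Suppose $T_xZ\ne T_xD\cap T_xD'$, and choose $\ell\in\PP(N_{Z,x})$ tangent to both $D$ and $D'$. Since $E_Z$ maps onto $\PP(N_Z)$, some screen has a vertex carrying $Z$ and $\ell$. The label of its only child lies in $D\cap D'$, contrary to the choice of $Z$. Hence $T_xZ=T_xD\cap T_xD'$, and the scheme $D\cap D'$ equals $Z$ near $x$. Intersections of more than two members follow by induction.
\end{proof}

\begin{lem}\label{hat}
If $\cD$ is clean, then $\widehat\cD$ is a building set. It is contained in every building set that contains $\cD$.
\end{lem}

\begin{proof}
Any set of flats is clean. Divide the members through $x$ into as many nonempty groups as possible whose conormal spaces span independent subspaces. Let $S_1,\dots,S_r$ be the flats through $x$ cut out by the groups. The members containing $S_i$ are exactly those of the $i$-th group, so $S_i$ is indecomposable. If $S\ni x$ is any indecomposable flat, the members containing it lie in a single group, so $S$ contains some $S_i$. Thus the $S_i$ are the minimal members of $\widehat\cD$ through $x$, and their conormal spaces are independent.

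Let $\cB\supset\cD$ be a building set, and let $x$ be a general point of $S\in\widehat\cD$. The minimal members $B_1,\dots,B_r$ of $\cB$ through $x$ contain $S$ and have independent conormal spaces. Each member of $\cD$ containing $S$ contains exactly one $B_i$. Since $S$ is indecomposable, it is the same $B_i$ for all of them. Hence $B_i\subset S$, and $S=B_i\in\cB$.
\end{proof}

\section{Smooth varieties between $X_\cA$ and $X$}\label{sec:between}

We use van der Waerden's purity theorem \cite[21.12.12]{EGA} in the following form: a proper birational morphism from a normal variety to a locally factorial variety which contracts no divisor is an isomorphism.

\begin{proof}[Proof of Theorem \ref{between}]
The last assertion follows from the first. Indeed, a building set $\cB\subset\cA$ without divisors gives a smooth variety $X_\cB$ between $X_\cA$ and $X$, and $\cB$ is the set of images of its exceptional divisors.

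We prove the first assertion by induction on $|\cA|$, the empty case being trivial. It is local on $X$. After removing the members that miss a given point, we may assume that $\cA$ has a least member $Z$. If $c_Z=1$, then $X_\cA=Y=X$. So let $c_Z\ge2$.

By induction, $\cB\setminus\{Z\}$ is a building set on $X\setminus Z$, and $Y=X_\cB$ over $X\setminus Z$. Therefore $\cB^+=\cB\cup\{Z\}$ is a building set on $X$. Put $X^+=X_{\cB^+}$, with boundary divisors $E_G$ for $G\in\cB^+$. The preimage of $Z$ in $X^+$ is $E:=E_Z$.

\smallskip\noindent{\it Step 1. There is a morphism $f:X^+\to Y$ over $X$.}
Let $\Gamma$ be the normalized graph of $X^+\dashrightarrow Y$. Then $\Gamma\to X^+$ is an isomorphism over $X\setminus Z$. The variety $X_\cA$ maps onto $\Gamma$, and the preimage of $Z$ in $X_\cA$ is irreducible. So the preimage of $Z$ in $\Gamma$ is irreducible, and it maps onto the divisor $E$. By purity, $\Gamma=X^+$.

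If $Z\in\cB$, then $f$ contracts no divisor, so it is an isomorphism and we are done. Assume from now on that $Z\notin\cB$. Then $f$ contracts $E$, and every point of $E$ lies on a complete curve contracted by $f$. If $\cB=\emptyset$, then $Y=X$ by purity, so we also assume $\cB\ne\emptyset$.

\smallskip\noindent{\it Step 2. Intersection numbers.}
For $B\in\cB$ put $Y_B=f(E_B)$. Since $Y$ is smooth, there are integers $a_B\ge0$ and $a\ge1$ with
$$f^*Y_B=E_B+a_BE,\qquad K_{X^+/Y}=aE.$$
The coefficient of $E$ in $K_{X^+/X}=K_{X^+/Y}+f^*K_{Y/X}$ gives
\begin{equation}\label{disc}
c_Z-1=a+\sum_{B\in\cB}a_B(c_B-1).
\end{equation}
For $G\in\cB^+$ put $H_G=-\sum_{G'\subset G}E_{G'}$, summed over $G'\in\cB^+$. By \eqref{pullback}, the restriction of $H_G$ to the fibre over $x\in Z$ is the pullback of the hyperplane class of $\PP(N_{G,x})$. So on a complete curve in this fibre the degrees of the $H_G$ are nonnegative and not all zero.

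If $f$ contracts the curve $C$, then $E_B\cdot C=a_B\,H_Z\cdot C$. Hence
\begin{equation}\label{degree}
H_B\cdot C=\Big(1-\sum_{B'\in\cB,\ B'\subset B}a_{B'}\Big)H_Z\cdot C.
\end{equation}
We conclude that $H_Z\cdot C>0$ for every contracted curve, and that
\begin{equation}\label{atmostone}
\sum_{B'\in\cB,\ B'\subset B}a_{B'}\le1\qquad(B\in\cB).
\end{equation}

\smallskip\noindent{\it Step 3. If $B$ is minimal in $\cB$, then $a_B=1$.}
Suppose $a_B=0$. Since $E_B$ maps onto $B\supset Z$, it meets $E$. Take a contracted curve $C$ through a point of $E_B\cap E$. As $E_B\cdot C=0$, the curve lies in the fibre $F$ of $E_B$ over some $x\in Z$. Put
$$P_1=\prod_{G\not\supset B}\PP(N_{G,x}),\qquad P_2=\prod_{G\supset B}\PP(N_{G,x})\qquad(G\in\cB^+).$$

We claim that $F$ is the product of a subset of $P_1$ and a subset of $P_2$; for linear arrangements compare \cite[\S4.3]{DP}. A point of $F$ is a screen whose root $Z$ has a child labelled $B$. The subtree starting at this child and the rest of the screen can be chosen independently. By Lemma \ref{path}, the line $\lambda_G$ depends only on the subtree if $G\supset B$, and only on the rest otherwise. This proves the claim.

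By \eqref{degree}, $H_B\cdot C=H_Z\cdot C>0$, so both projections of $C$ are curves. Fix $p=(p_1,p_2)\in C$, and consider the curves
$$C_1=\operatorname{pr}_1(C)\times\{p_2\},\qquad C_2=\{p_1\}\times\operatorname{pr}_2(C)$$
in $F$. Let $d_i>0$ be the degree of $C\to C_i$. The identity
\begin{equation}\label{split}
\Theta\cdot C=d_1\,\Theta\cdot C_1+d_2\,\Theta\cdot C_2
\end{equation}
holds for $\Theta=H_G$, which is pulled back from $P_1$ or $P_2$. The $H_G$ and the pullbacks from $X$ generate the divisors of $X^+$, so \eqref{split} holds for every $\Theta$.

Since $H_Z\cdot C_2=0$, the curve $C_2$ is not contracted. Choose an effective divisor on $Y$ that meets $f(C_2)$ but misses the point $f(C)$. To find one, take the closure of a suitable hypersurface in an affine neighborhood of $f(C)$. Its pullback $\Theta$ is disjoint from $C$, so it misses $p$ and contains neither $C_1$ nor $C_2$. Then $\Theta\cdot C=0$, $\Theta\cdot C_1\ge0$ and $\Theta\cdot C_2>0$. This contradicts \eqref{split}.

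\smallskip\noindent{\it Step 4. The variety $Y$ dominates $X_\cB$.}
Let $B_1,\dots,B_r$ be the minimal members of $\cB$. By Step 3 and \eqref{atmostone}, each $B\in\cB$ contains exactly one $B_i$, and equality holds in \eqref{atmostone}. Hence $f^*\sum_{B'\subset B}Y_{B'}=-H_B$. Write $\cI_B\cO_Y=J\cdot\cO_Y(-\sum_{B'\subset B}Y_{B'})$. The ideal $J$ pulls back to the unit ideal on $X^+$, so it is the unit ideal. Thus $\cI_B\cO_Y$ is invertible for every $B\in\cB$. Also, \eqref{disc} gives
\begin{equation}\label{small}
\sum_{i=1}^r(c_{B_i}-1)\le c_Z-2.
\end{equation}

\smallskip\noindent{\it Step 5. We have $Y=X_\cB$.}
The sets $\cB_i=\{B\in\cB:B\supset B_i\}$ partition $\cB$, and members of different parts are incomparable. Each $\cB_i$ is a building set on $X$. At points of $Z$ its only minimal member is $B_i$, and elsewhere its minimal members are among those of $\cB$. Put
$$P=X_{\cB_1}\times_X\dots\times_XX_{\cB_r}.$$
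This is the preimage of the small diagonal of $X^r$. So it is locally defined by $(r-1)n$ equations in a smooth variety of dimension $rn$. At a point $(p_i)$ over $x$, these equations have independent differentials if and only if the subspaces
$$K_i=\ker\big(T_x^*X\to T^*_{p_i}X_{\cB_i}\big)$$
are linearly independent.

By Lemma \ref{building}(1), $K_i$ lies in the sum of the conormal spaces of the minimal members of $\cB_i$ through $x$. For $x\notin Z$ these sums are independent, since $\cB$ is a building set there. So $P$ is smooth of dimension $n$ over $X\setminus Z$. This part of $P$ is irreducible, because $P\to X$ is proper and surjective with connected fibres. By Lemma \ref{building}(2) and \eqref{small}, the part over $Z$ has dimension at most $n-2$. Every component of $P$ has dimension at least $n$. Hence $P$ is an irreducible local complete intersection which is smooth in codimension one. It is therefore normal, and it equals $X_\cB$.

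The exceptional divisors of $P\to X$ are the closures $P_B$, $B\in\cB$, of those over $X\setminus Z$. The divisor $\sum_{B'\subset B}P_{B'}$ is Cartier, being defined by $\cI_B\cO_P$. By induction on inclusion, each $P_B$ is Cartier. Any other prime divisor differs from the pullback of its image in $X$ by a combination of the $P_B$. So $P$ is locally factorial. The morphism $Y\to P$ of Step 4 is an isomorphism over $X\setminus Z$, and $Y$ has no divisor over $Z$. By purity, $Y=P$.

\smallskip\noindent{\it Step 6. The set $\cB$ is a building set at each $x\in Z$.}
We now know that $P$ is smooth of dimension $n$. So the $K_i$ are independent at every point of $P$. Take any nonzero conormal vectors $\alpha_i\in N^*_{B_i,x}$. Since $c_{B_i}\ge2$, there is a line $\ell_i\in\PP(N_{B_i,x})$ killed by $\alpha_i$. Choose $p_i\in X_{\cB_i}$ lying over $\ell_i\in\Bl_{B_i}X$. A function in $\cI_{B_i}$ with differential $\alpha_i$ vanishes to order at least two at $\ell_i$, so $\alpha_i\in K_i$. The $\alpha_i$ are therefore independent for every choice. This means that the conormal spaces of $B_1,\dots,B_r$ are independent.
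\end{proof}

Local factoriality of $Y$ would not suffice in the theorem. Three general linear subspaces of codimension two in $\Aff^5$ give a variety $X_\cD$ whose only singularity is the factorial double point $t_1x_1+t_2x_2+t_3x_3=0$.

\section{Proofs of Theorem \ref{criterion} and Corollaries \ref{monomial}, \ref{least}}\label{sec:criterion}

\begin{lem}\label{adddivisors}
Let $\cA$ be an arrangement, and let $Y$ be a smooth variety between $X_\cA$ and $X$ with normal crossing boundary. Then $Y=X_{\cB^*}$ for a building set $\cB^*\subset\cA$ containing all maximal members of $\cA$. It also contains every $D\in\cA$ for which $\cI_D\cO_Y$ is invertible.
\end{lem}

\begin{proof}
Let $\cB^*$ consist of the set $\cB$ of Theorem \ref{between} and the divisors in $\cA$. Then $Y=X_\cB=X_{\cB^*}$. The boundary of $Y$ is a divisor, whose components are the exceptional divisors and the proper transforms of the divisors in $\cA$. So it has $|\cB^*|$ components, and $\bigcup\cB^*=\bigcup\cA$. In particular $\cB^*$ contains the maximal members. By Theorem \ref{main} it is nondegenerate, and by Lemma \ref{building} it is a building set. If $\cI_D\cO_Y$ is invertible, then $\ord_D$ is the valuation of a divisor of $Y$, so $D\in\cB^*$.
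\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
(1) Assume (R). Let $S\in\widehat\cD$, and let $y\in X_\cD$ lie over $x\in S$. Write $\cO_y$ for the local ring at $y$. For each member $D\supset S$ the ideal $\cI_D\cO_y$ is principal. So the surjection
$$N^*_{D,x}\to\cI_D\cO_y\otimes k(y)$$
has a hyperplane $L_D$ as its kernel. The surjection $N^*_{S,x}\to\cI_S\cO_y\otimes k(y)$ kills every $L_D$.

If its target had dimension at least two, some plane $U\subset N_{S,x}$ would be annihilated by all the $L_D$. The image of $U$ in each $N_{D,x}$ would have dimension at most one, so $\PP(U)$ would meet each $\PP(T_xD/T_xS)$. This is excluded by (R). By Nakayama's lemma, $\cI_S\cO_y$ is principal. Hence $X_\cD=X_{\widehat\cD}$, and Lemmas \ref{hat} and \ref{building} show that Theorem \ref{main} applies to $\widehat\cD$.

Conversely, let $X_\cD$ be smooth with normal crossing boundary. It lies between $X_\cA$ and $X$, where $\cA$ is the arrangement of all flats. By Lemma \ref{adddivisors}, $X_\cD=X_{\cB^*}$ for a building set $\cB^*\supset\cD$. By Lemma \ref{hat}, $X_\cD$ dominates $\Bl_SX$ for every $S\in\widehat\cD$.

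Suppose that a line $L\subset\PP(N_{S,x})$ violates (R). Take a screen of $\cA$ at $x$ with a vertex $v$ labelled $S$. It is a path, and we keep the part before $v$ fixed. For general $\ell\in L$, the set of flats containing $S$ and tangent to $\ell$ does not depend on $\ell$. So we can set $\ell_v=\ell$ and continue the path in a fixed way. This gives a family of screens $T_\ell$.

For a member $D\ni x$ of $\cD$, the line $\lambda_D(T_\ell)$ is constant unless $v(D)=v$. If $v(D)=v$, then $D\supset S$, and $L$ meets $\PP(T_xD/T_xS)$ without lying in it. So $L$ projects to a single point of $\PP(N_{D,x})$, and $\lambda_D(T_\ell)$ is again constant. All the $T_\ell$ thus have the same image in $X_\cD$. Their images $\ell$ in $\Bl_SX$ are distinct, a contradiction.

(2) Removing divisors from $\cD$ does not change $X_\cD$, so assume there are none. If $X_\cD$ is smooth, Theorem \ref{between} gives $X_\cD=X_\cB$, where $\cB$ is a building set of flats containing $\cD$. Its boundary therefore has normal crossings. Now (2) follows from (1).
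\end{proof}

\begin{proof}[Proof of Corollary \ref{monomial}]
The flats correspond to the unions $Q$ of sets of $\cH$. Such a flat is indecomposable when the sets $I\in\cH$ inside $Q$ form a connected hypergraph. The lines violating (R) form a closed torus-invariant subset of a Grassmannian. If it is nonempty, Borel's fixed point theorem shows that it contains the line joining two coordinate points $i,j\in Q$. This line meets the subspace defined by $I$ if and only if $\{i,j\}\not\subset I$.

So (R) says that, for each connected $Q$, any two elements of $Q$ lie in a common set of $\cH$ inside $Q$. Taking $Q=I\cup I'$ gives the stated condition. Conversely, that condition makes the relation of lying in a common set of $\cH$ inside $Q$ transitive. As $Q$ is connected, the relation then holds for all pairs.
\end{proof}

\begin{proof}[Proof of Corollary \ref{least}]
Since $\widehat\cD\subset\cA$ is a building set with the same union as $\cA$, the variety $X_{\widehat\cD}$ is one of those considered. Any other is $X_{\cB^*}$ for a building set $\cB^*\supset\cD$, by Lemma \ref{adddivisors}. By Lemma \ref{hat}, $\cB^*\supset\widehat\cD$, so $X_{\cB^*}$ dominates $X_{\widehat\cD}$.

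For the arrangement of polydiagonals in $M^m$ we have $X_\cA=M\langle m\rangle$ \cite{Ul}. The maximal members are the $\Delta_{ij}$. Their indecomposable flats are the diagonals $\Delta_I$ with $|I|\ge2$, and the closure of the configuration space in the product of the blowups along these is $M[m]$ \cite{FM}.
\end{proof}

\end{document}
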